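\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Circles Minimize Knot Energies down to Exponent One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We enlarge the class of renormalization energies known to be uniquely
minimized by the round circle. As a consequence, the circle minimizes
O'Hara's energy $E_j^p$ for every $0<j<2+1/p$ if and only if
$p\ge1/2$. This answers a question of Abrams, Cantarella, Fu, Ghomi,
and Howard, who treated $p\ge1$. The proof rests on a sharp inequality
for chords of a fixed arclength, whose limiting case is Fenchel's
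inequality for total curvature.
\end{abstract}

\maketitle

\section{Introduction}

A knot energy is meant to push a closed curve into its best shape, and
the first test of such an energy is whether the best shape of all is a
circle. Throughout this paper a \emph{loop} is a closed unit-speed
Lipschitz curve $c$ of length $2\pi$ in $\R^n$, and $d(s,t)$ is
distance along the loop. O'Hara \cite{OH} introduced the energies
\begin{equation}\label{eq:E}
E_j^p[c]:=\iint\left(\frac1{|c(s)-c(t)|^j}-\frac1{d(s,t)^j}\right)^p ds\,dt,
\qquad j,p>0,
\end{equation}
which are finite on smooth embedded loops exactly when $j<2+1/p$.
Freedman, He, and Wang \cite{FHW} showed that the circle minimizes
$E_2^1$. Abrams, Cantarella, Fu, Ghomi, and Howard \cite{ACFGH} then
considered all \emph{renormalization energies}
\begin{equation}\label{eq:f}
f[c]:=\iint F\big(|c(s)-c(t)|,d(s,t)\big)\,ds\,dt.
\end{equation}
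They proved that the circle is the unique minimizer whenever $F(x,y)$
is a convex decreasing function of $x^2$. This covers $E_j^p$ for
$p\ge1$, and they left open whether that restriction is sharp.

Our main result adds a second variable in which $F$ may be convex.

\begin{thm}\label{main}
Suppose that for $0<x\le y<\pi$
\[
F(x,y)=H\Big(\sqrt{\log(y/x)},\,x^2,\,y\Big),
\]
where $H$ is measurable and, for each $y$, the function
$(u,v)\mapsto H(u,v,y)$ on $[0,\infty)\times(0,y^2]$ is convex,
nondecreasing in $u$, nonincreasing in $v$, and strictly monotone in at
least one of them. If the unit circle has finite energy \eqref{eq:f},
then it is the unique minimizer among loops.
\end{thm}

For loops with double points we set $F(0,y):=\lim_{x\to0}F(x,y)$.
The theorem of \cite{ACFGH} is the case in which $H$ does not depend on
$u$. The new variable gives the following.

\begin{cor}\label{cor:E}
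Let $p\ge1/2$ and $0<j<2+1/p$. Then every loop satisfies
\[
E_j^p[c]\ge2^{3-jp}\pi\int_0^{\pi/2}
\left(\frac1{\sin^js}-\frac1{s^j}\right)^p ds,
\]
and only the unit circle gives equality.
\end{cor}

The number $1/2$ cannot be lowered.

\begin{thm}\label{sharp}
If $4\le j<2+1/p$, then some smooth convex plane loop has smaller
energy $E_j^p$ than the circle. Consequently, the circle minimizes
$E_j^p$ for all $j\in(0,2+1/p)$ if and only if $p\ge1/2$.
\end{thm}

The argument of \cite{ACFGH} depends on the inequality
\begin{equation}\label{eq:luko}
\frac1{2\pi}\int|c(t+s)-c(t)|^2\,dt\le\lambda(s)^2,
\qquad \lambda(s):=2\sin\frac s2,\quad 0<s\le\pi,
\end{equation}
in which equality holds only for the circle. It goes back to
L\"uk\H{o} \cite{L}, and was also proved by Exner, Harrell, and Loss
\cite{EHL}. Higher powers of the chord length were studied in
\cite{EHL,EFH}. But when $p<1$ the integrand of \eqref{eq:E} is not a
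convex function of any power of the chord length, because it has
infinite slope at straight arcs. We need an inequality which has this
singularity built in.

\begin{thm}\label{fenchel}
For every loop and every $0<s\le\pi$,
\begin{equation}\label{eq:fenchel}
\frac1{2\pi}\int\sqrt{\log\frac{s}{|c(t+s)-c(t)|}}\,dt
\ \ge\ \sqrt{\log\frac s{\lambda(s)}},
\end{equation}
with equality only for the unit circle.
\end{thm}

On a smooth loop with curvature $\kappa$ the integrand is
$s\kappa(t)/\sqrt{24}+o(s)$, so as $s\to0$ we recover Fenchel's
inequality $\int\kappa\ge2\pi$. A different finite form of Fenchel's
inequality, concerning the directions of chords, was used by D\"ohrer
and Dohmen \cite{DD} to minimize tangent-point energies.

Two proofs of \eqref{eq:luko} are given in \cite{ACFGH}, one by Fourier
series and one, adapted from \cite{L}, by a maximum principle in the
variable $s$. We borrow from both. In Section~\ref{sec:long} a remainder
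term in the Fourier proof yields \eqref{eq:fenchel} for $s\ge2.6$. In
Section~\ref{sec:aux} we construct a modified integrand, and in
Section~\ref{sec:fenchel} we show that its average over a convex loop
obeys a maximum principle, which handles all shorter arcs.
Section~\ref{sec:energy} returns to energies, and
Section~\ref{sec:polygons} proves Theorem~\ref{sharp}. The decimal
constants below come from evaluating elementary functions at the
indicated points, and can be checked with a calculator.

\section{A Wirtinger type inequality with remainder}\label{sec:long}

We write $\av{\cdot}$ for the average over $t$, put $a=s/2$, and define
\[
z=z(t,a):=\frac{|c(t+a)-c(t-a)|}{2a},\qquad \eta:=\sqrt{1-z^2},\qquad
\phi(z):=\sqrt{-2\log z}.
\]
On the circle $z$ equals $\zeta(a):=(\sin a)/a$. Thus
\eqref{eq:fenchel} says that $\av{\phi(z)}\ge\phi(\zeta(a))$.

Expand the unit tangent as $T=c'=\sum_{k\ne0}T_ke^{ikt}$, so that
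$\sum|T_k|^2=1$. The mean $Z$ of $T$ over $[t-a,t+a]$ has length $z$ and
Fourier coefficients $\zeta(ka)T_k$. Hence, as in \cite{ACFGH}, the
deficit in \eqref{eq:luko} is
\begin{equation}\label{eq:Delta}
\Delta:=1-\frac{\av{z^2}}{\zeta(a)^2}
=\sum_{|k|\ge2}\left(1-\frac{\sin^2ka}{k^2\sin^2a}\right)|T_k|^2 .
\end{equation}
Nearly straight arcs make a definite contribution to this deficit.

\begin{lemma}\label{remainder}
If $1.3\le a\le\pi/2$, then $\Delta\ge\frac25\av{(1-\eta/0.63)_+^2}$.
\end{lemma}

\begin{proof}
The spherical Bessel function $J(r)=(\sin r-r\cos r)/r^2$ increases up
to $r=2.08\ldots$ and then decreases up to $r=5.94\ldots$, where it equals
$-0.168\ldots$. Also $|J(r)|\le\sqrt{1+r^2}/r^2$. Evaluating $J$ at
$1.3$, $2.6$ and $3.9$, we obtain
\[
J(a)\ge0.364,\qquad |J(2a)|\le0.406,\qquad |J(ka)|\le0.171\quad(k\ge3).
\]
Consider
\[
V(t):=\frac1{2a^2J(a)}\int_{-a}^au\,T(t+u)\,du
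=\sum_k i\,\frac{J(ka)}{J(a)}\,T_ke^{ikt}.
\]
In the integral we may replace $T$ by $T-Z$, whose mean square over
$[t-a,t+a]$ is $\eta^2$. The Cauchy--Schwarz inequality then gives
$|V|\le\eta/(\sqrt3J(a))\le\eta/0.63$. Since $T$ is a unit vector,
\[
\av{(1-\eta/0.63)_+^2}\le\av{|T(t+\pi/2)-V(t)|^2}
=\sum_k\left|i^k-i\,\frac{J(ka)}{J(a)}\right|^2|T_k|^2 .
\]
The coefficients here vanish for $|k|=1$, are at most $2.25$ for
$|k|=2$, and are at most $2.17$ for $|k|\ge3$. Those in
\eqref{eq:Delta} equal $\sin^2a\ge0.928$ for $|k|=2$, and are at least
$0.88$ for $|k|\ge3$.
\end{proof}

We will apply this to two functions. For a function $\psi$ with
continuous negative derivative on $(0,1)$, extended to $[0,1]$ by its
limits, put $m_\psi(z):=-\psi'(z)/z$. Thus $m_\phi=1/(z^2\phi)$. Let
$z_*:=\zeta(1.2)$. Since $z_*<e^{-1/4}$, the function $m_\phi$ is
strictly decreasing on $(0,z_*]$.

\begin{prop}\label{long}
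Let $1.3\le a\le\pi/2$ and $z_0=\zeta(a)$. Suppose that $m_\psi$ is
nonincreasing on $(0,z_*]$, and that
\[
\frac{m_\psi(z)}{m_\psi(z_0)}\le1.006\,\frac{m_\phi(z)}{m_\phi(z_0)}
\qquad(z_*\le z<1).
\]
Then $\av{\psi(z)}\ge\psi(z_0)$, with equality only for the circle.
In particular this holds for $\psi=\phi$.
\end{prop}

\begin{proof}
Set
\[
\Psi(z):=\frac2{z_0^2}\int_{z_0}^z\left(\frac{m_\psi(w)}{m_\psi(z_0)}-1\right)w\,dw
=1-\frac{z^2}{z_0^2}-\frac{2(\psi(z)-\psi(z_0))}{z_0^2\,m_\psi(z_0)} .
\]
We must show that $\av{\Psi(z)}<\Delta$ whenever $\Delta>0$. The first
hypothesis gives $\Psi\le0$ on $[0,z_*]$. For $z>z_*$ the second gives
$\Psi(z)\le\int_\eta^{\eta_*}G$, where $\eta_*=\sqrt{1-z_*^2}<0.63$ and,
with $\phi_0=\phi(z_0)$,
\[
G(\eta):=\frac{2\eta}{z_0^2}\left(1.006\,\frac{m_\phi(z)}{m_\phi(z_0)}-1\right)
=2.012\,\phi_0\frac{d\phi}{d\eta}-\frac{2\eta}{z_0^2}.
\]
The function $(d\phi/d\eta)^2=\int_0^1(1-\eta^2)^{r-2}\,dr$ is
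log-convex, so $G$ is convex. Also $G(\eta_*)<0$, because
$m_\phi(z_*)<2.332$ and $m_\phi(z_0)\ge m_\phi(\zeta(1.3))>2.351$.
Therefore $G(\eta)/(\eta_*-\eta)$ is decreasing, and
\[
\int_\eta^{\eta_*}G\le\Big(1-\frac\eta{\eta_*}\Big)^2\int_0^{\eta_*}G .
\]
Finally $\phi(z_*)<0.71092$ and $\eta_*^2>0.3967$, so
\[
\int_0^{\eta_*}G\le1.4304\,\phi_0-0.3967\,e^{\phi_0^2}<0.3995.
\]
In the last step we used $\phi_0<1$ and bounded $e^{r^2}$ below by its
tangent line at $r=0.86$. Thus
$\Psi\le0.3995\,(1-\eta/0.63)_+^2$, and Lemma~\ref{remainder} finishes
the proof.
\end{proof}

\section{An auxiliary function}\label{sec:aux}

This section contains only calculus in one variable. Let $0<y\le3/2$,
$Y=y^2$ and $z=\zeta(y)$. We use the classical expansions
\begin{gather*}
\nu:=1-y\cot y=\sum_{k\ge1}\gamma_kY^k,\qquad
\phi(z)^2=\sum_{k\ge1}\frac{\gamma_k}kY^k,\\
g:=z^{-2}=1+\sum_{k\ge1}(2k-1)\gamma_kY^k,
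\end{gather*}
where $\gamma_k=2\sum_{l\ge1}(\pi l)^{-2k}$. Here $\gamma_1=1/3$,
$\gamma_2=1/45$, $\gamma_3=2/945$, and
$\gamma_{k+1}/\gamma_k\ge6/\pi^4>1/17$. Lambert's continued fraction
for the tangent gives
\begin{equation}\label{eq:lambert}
3-\frac Y{5-Y/6}\le\frac Y\nu\le3-\frac Y{5-Y/7},
\end{equation}
and in particular $\nu\le2Y/5\le0.9$.

Fix $\eps=1/48$ and $z_1=\zeta(3/2)$. We define a continuous function
$\chi$ on $[0,1]$ by $\chi(1)=0$ and $\chi'(z)=-z\,m(z)$, where
\[
m(z):=\frac{1-\eps Y}{y\,z^2}\quad\text{for }z=\zeta(y)\ge z_1,\qquad
m(z):=m(z_1)\quad\text{for }z\le z_1 .
\]
It is locally $C^{1,1}$ on $(0,1)$. Put $q:=2+zm'/m$, so that
$\chi''=-(q-1)m$, and put $X(y):=\chi(\zeta(y))$. For $z<z_1$ we have
$q=2$. For $z\ge z_1$, the relation $d\log z/dy=-\nu/y$ gives
\[
q=\frac\tau\nu>1,\quad\text{where }\tau:=\frac{1+\eps Y}{1-\eps Y}<1.1,
\qquad\text{and}\qquad X'=\nu\,(Y^{-1}-\eps).
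\]

\begin{lemma}\label{compare}
The function $\chi$ is an increasing, strictly concave function of
$\phi$. It satisfies the hypotheses of Proposition~\ref{long} for
$a=1.3$.
\end{lemma}

\begin{proof}
We must show that $d\chi/d\phi=m/m_\phi$ increases strictly with $z$.
This is clear for $z\le z_1$. For $z\ge z_1$ the ratio is
$(1-\eps Y)\phi/y$, and its logarithmic derivative in $y$ is
$(\nu/\phi^2-\tau)/y$. This has the sign of
\[
Y^{-2}\big(\nu-\phi^2-\eps Y(\nu+\phi^2)\big),
\]
a power series in $Y$ whose nonconstant terms have positive
coefficients. So it is enough to check the sign at $y=3/2$, where
$\nu-\phi^2<0.078$ and $\eps Y(\nu+\phi^2)>0.080$.

For $0<y\le1.3$ the ratio $m/m_\phi$ therefore lies between its value
$0.5743\ldots$ at $y=1.3$ and its limit $3^{-1/2}$ at $y=0$. These
differ by a factor less than $1.006$. Finally $q=(\tau/Y)(Y/\nu)$
decreases in $y$ and equals $1.990\ldots$ at $y=1.2$. Hence $m'\le0$ on
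$(0,z_*]$.
\end{proof}

\begin{lemma}\label{concave}
Let $R(y):=y^2X''-2yX'+4y$ and $A(y):=R'/X'$. Then $A$ is positive and
decreasing on $(0,3/2]$, and $A(1.3)>9.35$. In particular $R$ is a
concave function of $X$.
\end{lemma}

\begin{proof}
From $\nu'=y-\nu\cot y$ and $\nu''=2\nu/\sin^2y$ we find
\[
A=2g-2+\frac{10-4\nu}{1-\eps Y}>0,\qquad A(1.3)=9.355\ldots.
\]
We have $Y\,dg/dY=g\nu$ and $Y\,d\nu/dY=(g-1+\nu)/2\ge\nu$. Also
$(g-1)/Y\ge1/3+Y/15\ge(2+\nu)/6$. Therefore
\begin{align*}
\frac{dA}{dY}&=-2(1-\nu)\frac{g-1}Y
+\frac{\eps}{(1-\eps Y)^2}\Big(10-4\nu-4(1-\eps Y)Y\frac{d\nu}{dY}\Big)\\
&\le-\frac{(1-\nu)(2+\nu)}3+\frac{10-7.8\,\nu}{43}.
\end{align*}
The last expression is convex in $\nu$, and is negative at $\nu=0$ and
at $\nu=0.9$.
\end{proof}

The last estimate will deal with arcs that turn through more than a
straight angle. Define
\begin{equation}\label{eq:defs}
\begin{gathered}
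b:=\frac4m=\frac{4z\sin y}{1-\eps Y},\qquad
W_0:=q\sin^2y-2+b\Big(\frac\pi2-y-\cot y\Big),\\
\Lambda:=q+2\sqrt2\,(q+1)+2g(q-2)-\tfrac12 .
\end{gathered}
\end{equation}
Note that $b<4.2\sin y$, and that $b<3.1$ since $\sin^2y<0.73\,y$.

\begin{lemma}\label{numeric}
For $0<y\le3/2$ we have $\Lambda>0$ and $W_0+b^2/(4\Lambda)<0$.
\end{lemma}

\begin{proof}
Let $Q:=(1+\eps Y)Y/\nu=Y(1-\eps Y)q$. By \eqref{eq:lambert},
\[
3-Y/6\le Q\le3-0.1375\,Y-0.0098\,Y^2 .
\]
Substituting the definitions gives
\[
-\frac yb\,W_0=1+Y-\frac{\pi y}2-\frac Q4
+\Big(\frac{(1-\eps Y)g}2-\nu\Big).
\]
The term in large parentheses is
$\frac12-\frac{17}{96}Y+\sum_{k\ge2}(k-\frac32)(\gamma_k-\eps\gamma_{k-1})Y^k$.
Dropping the positive terms with $k\ge4$, we get
\[
-\frac yb\,W_0\ge P(y):=0.75-1.571\,y+0.857\,y^2+0.01\,y^4+0.0024\,y^6 .
\]
Put $K:=Y(1-\eps Y)g\Lambda$, so that $yb/(4\Lambda)=y^4/K$. It suffices
to prove that $K>0$ and $P>y^4/K$. Now
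\begin{align*}
K&=g\big[(1+2\sqrt2+2g)Q-(4g+\tfrac12-2\sqrt2)Y(1-\eps Y)\big]\\
&\ge g\big[11.48+1.69\,Y+g\,(6-13Y/3)\big].
\end{align*}
For fixed $Y$ the last expression is either increasing or concave in
$g>0$. Moreover $\frac7{15}(2+Y)\le g\le1+0.561\,Y$. The lower bound
comes from $g\ge1+Y/3+Y^2/15$, and the upper bound from the convexity of
$g$ in $Y$ and its value at $Y=9/4$. Inserting these two bounds, we
find that $K$ is at least
\begin{align*}
K_0:=\min\{&15.94+8.38\,Y-1.68\,Y^2-0.95\,Y^3,\\
&17.48+10.52\,Y-2.03\,Y^2-1.37\,Y^3\},
\end{align*}
which is concave in $Y$. The following values are correct to within
$0.1$.
\[
\begin{array}{c|ccccccc}
y&0&0.8&0.9&1&1.2&1.3&1.5\\ \hline
K_0&15.9&20.4&21.12&21.7&21.7&20.7&15.3\\
y^4/P&0&8.8&17.2&20.7&16.4&14.6&12.7
\end{array}
\]
Thus $K>21$ for $y\in[0.9,1.2]$, $K>19$ for $y\in[0.8,1.3]$, and $K>15$
throughout.

For $r\ge15$ the polynomial $P_r:=P-y^4/r$ has $P_r''>1/2$ on
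$[0,3/2]$. Since $P_{21}(1)>0.0007$ and $|P_{21}'(1)|<0.007$, the
polynomial $P_{21}$ is positive on this interval. By the table,
$P_{19}$ is negative at $1$ and positive at $0.9$ and $1.2$, so by
convexity it is positive outside $[0.9,1.2]$. In the same way $P_{15}$
is positive outside $[0.8,1.3]$. Hence $P>y^4/K$ in every case.
\end{proof}

\section{A Fenchel type inequality}\label{sec:fenchel}

Suppose for now that $c$ is a smooth convex plane loop with positive
curvature, and that $0<a\le1.3$. Then $z(t,a)$ is smooth with values in
$(0,1)$. Let $\alpha,\beta\in(0,\pi)$ be the angles between the arc
$c([t-a,t+a])$ and its chord at the two endpoints, and put
\[
\sigma:=\frac{\alpha+\beta}2,\qquad C:=\cos\sigma,\qquad
D:=\cos\frac{\alpha-\beta}2 .
\]

\begin{lemma}\label{geometry}
We have $\av\sigma=a$ and $C\ge-zD/\sqrt2$. Almost everywhere,
\begin{equation}\label{eq:wave}
\big(a^2\partial_a^2-a^2\partial_t^2-2a\partial_a\big)\chi(z)=m\,B(C,D),
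\end{equation}
where $B(C,D):=(2-q)D^2+2(q+1)zCD-qC^2+q-1-(q+3)z^2$.
\end{lemma}

\begin{proof}
The arc has total curvature $2\sigma$ and the loop has total curvature
$2\pi$, which gives $\av\sigma=a$. If $C<0$, the complementary arc lies
in the triangle formed by the chord and the two tangent lines. The two
other sides of this triangle have total length $2azD/|C|$, so
convexity gives $2\pi-2a\le2azD/|C|$. Since $a/(\pi-a)<1/\sqrt2$, the
second claim follows.

The distance $r(u,v)=|c(v)-c(u)|$ satisfies the classical relations
$r_u=-\cos\alpha$, $r_v=\cos\beta$ and $r_{uv}=\sin\alpha\sin\beta/r$.
Taking $u=t-a$ and $v=t+a$, we obtain
\begin{gather*}
az_a=CD-z,\qquad a^2(z_a^2-z_t^2)=C^2+D^2-1-2zCD+z^2,\\
a^2(z_{aa}-z_{tt})=\frac{C^2-D^2}z-2(CD-z).
\end{gather*}
The chain rule, with $\chi'=-mz$ and $\chi''=-(q-1)m$, gives
\eqref{eq:wave}. The jump of $q$ at $z_1$ is harmless, since $\nabla z=0$
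almost everywhere on $\{z=z_1\}$.
\end{proof}

For the circle, \eqref{eq:wave} holds for all $a\le3/2$. Taking $a=y$
shows that
\begin{equation}\label{eq:R}
R(y)=m\,B(\cos y,1)+4y\qquad\text{when }z=\zeta(y).
\end{equation}
The function $\chi$ was chosen so that $mB+4\sigma$ is stationary in
$\sigma$ at each of these circular arcs. This makes the following
pointwise bound possible.

\begin{lemma}\label{pointwise}
Let $0<z<1$, $0\le D\le1$ and $0\le\sigma\le\pi$, with
$C=\cos\sigma\ge-zD/\sqrt2$. Then for $0<a\le1.3$,
\begin{equation}\label{eq:pointwise}
m\,B(C,D)+4\sigma\le R(a)+A(a)\big(\chi(z)-X(a)\big).
\end{equation}
\end{lemma}

\begin{proof}
When $C$ is negative we write $C=-S$. Then $S\le1/\sqrt2$, and so
\begin{equation}\label{eq:arcsin}
\sigma-\pi/2=\arcsin S\le S+0.16\,S^2 .
\end{equation}

Suppose first that $z=\zeta(y)$ with $y\le3/2$. By
Lemma~\ref{concave} the right side of \eqref{eq:pointwise} is at least
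$R(y)$. By \eqref{eq:R} it is therefore enough to show that
\[
W(\sigma,D):=B(C,D)-B(\cos y,1)+b(\sigma-y)\le0 .
\]
Since $\cos y=z(1-\nu)$, we have
$2(q+1)z-2q\cos y=2z(1+\tau)=b/\sin y$. This gives the two formulas
\begin{align}
W(\sigma,1)&=\frac b{\sin y}\big[\cos\sigma-\cos y+(\sigma-y)\sin y\big]
-q(C-\cos y)^2,\label{eq:W1}\\
W(\sigma,D)&=W_0+(2-q)D^2+2(q+1)zCD-qC^2+b(\sigma-\pi/2).\label{eq:W2}
\end{align}

\emph{Case 1: $z\ge z_1$ and $C\ge0$.} The cosine is concave on
$[0,\pi/2]$, so $W(\sigma,1)\le0$ by \eqref{eq:W1}. If $(q+1)zC\ge q-2$,
then $W$ is nondecreasing in $D\in[0,1]$ and we are done. Otherwise
$q>2$ and $C<C_*:=(q-2)/((q+1)z)$. Then $\nu<0.55$, and since
$1-z^2\le\phi^2\le\nu$,
\[
q(1-z\cos y)\le\tau(1+z^2)<2+0.45z^2<2+z\cos y .
\]
This says that $C_*<\cos y$, so $\sigma_*:=\arccos C_*>y$. Maximizing
\eqref{eq:W2} over all real $D$ gives
\[
W\le\overline W(\sigma):=W_0+\mu\cos^2\sigma+b(\sigma-\pi/2),
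\qquad\mu:=\frac{(q+1)^2z^2}{q-2}-q .
\]
The functions $\overline W$ and $W(\cdot,1)$ agree to first order at
$\sigma_*$. So \eqref{eq:W1} shows that $\overline W(\sigma_*)\le0$ and
$\overline W'(\sigma_*)<0$. As $\overline W'=b-\mu\sin2\sigma$, it
follows that $\mu>0$ and that $\overline W'$ is convex on
$[\sigma_*,\pi/2]$. Thus $\overline W'$ can change sign there only from
negative to positive, and $\overline W$ is largest at an endpoint. At
the other endpoint, $\overline W(\pi/2)=W_0<0$ by Lemma~\ref{numeric}.

\emph{Case 2: $z\ge z_1$ and $C<0$.} Now $\sqrt2S/z\le D\le1$. By
\eqref{eq:W2}, $W$ is decreasing in $D$ if $q\ge2$ and convex in $D$ if
$q\le2$, so we need only check the endpoints. By \eqref{eq:arcsin},
\eqref{eq:W2}, the bound $0.16\,b<1/2$, and Lemma~\ref{numeric},
\[
W(\sigma,\sqrt2S/z)\le W_0+bS-\Lambda S^2<0 .
\]
In \eqref{eq:W1} the bracket is at most $\arcsin S-S$, because
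$(\pi/2-y)\sin y\le\cos y$. Hence
$W(\sigma,1)\le4.2\cdot0.16\,S^2-S^2\le0$.

\emph{Case 3: $z<z_1$.} Here $q=2$ and $b=4/m=2.7838\ldots$ is constant.
By Lemma~\ref{concave} the right side of \eqref{eq:pointwise} is at
least
\[
R(3/2)+9.35\big(\chi(z)-\chi(z_1)\big)=R(3/2)+4.675\,m\,(z_1^2-z^2).
\]
We have $z_1^2=0.44222\ldots$, and \eqref{eq:R} at $y=3/2$ gives
\[
R(3/2)=6+m\big[1-z_1^2(1+(\tau+2)\nu)\big]>6-0.6667\,m .
\]
After division by $m$, we see that \eqref{eq:pointwise} follows from
\[
6zCD-2C^2-b\arcsin C\le0.2+0.325\,z^2 .
\]
If $C\ge0$ the left side is at most $1.21\,C-2C^2<0.19$. If $C<0$, then
by \eqref{eq:arcsin} and $zD\ge\sqrt2S$ it is at most
$2.79\,S-10S^2<0.2$.
\end{proof}

\begin{prop}\label{short}
Every loop in $\R^n$ satisfies $\av{\chi(z)}\ge X(a)$ for $0<a\le1.3$.
\end{prop}

\begin{proof}
For each loop $c$ there is a convex plane loop $c^*$, possibly a doubly
covered segment, such that $|c(s)-c(t)|\le|c^*(s)-c^*(t)|$ for all $s$
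and $t$. This is Sallee's stretching theorem \cite{S}, and also a case
of Reshetnyak's majorization theorem \cite{Re}. The loop $c^*$ is a
uniform limit of smooth convex loops with positive curvature. Since
$\chi$ is continuous and decreasing, we may assume that $c$ is such a
loop.

The function $h(a):=\av{\chi(z)}-X(a)$ is locally $C^{1,1}$. Average
\eqref{eq:wave} and \eqref{eq:pointwise} over $t$. The term
$\partial_t^2\chi(z)$ drops out and $\av\sigma=a$, so the definition of
$R$ leaves
\begin{equation}\label{eq:ode}
a^2h''-2ah'\le A(a)\,h\qquad\text{almost everywhere on }(0,1.3).
\end{equation}
We have $h\ge-X$, and $X(a)\to0$ as $a\to0$. Also $h(1.3)\ge0$, by
Proposition~\ref{long} and Lemma~\ref{compare}. So if $h$ took a
negative value, it would have a negative minimum at an interior point
$a_0$. There $h'(a_0)=0$, and since $A>0$, \eqref{eq:ode} would force
$h''<0$ almost everywhere near $a_0$. This is impossible at a minimum.
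\end{proof}

\begin{proof}[Proof of Theorem~\ref{fenchel}]
For $a\ge1.3$ this is Proposition~\ref{long}. For $a<1.3$,
Lemma~\ref{compare} provides a constant $k>0$ with
\[
\phi(z)-\phi(\zeta(a))\ge k\big(\chi(z)-X(a)\big),
\]
and the inequality is strict unless $z=\zeta(a)$. Averaging and using
Proposition~\ref{short} gives \eqref{eq:fenchel}. If equality holds, then
$z\equiv\zeta(a)$. This gives equality in \eqref{eq:luko}, so $c$ is the
circle.
\end{proof}

\section{The inequalities for energies}\label{sec:energy}

\begin{proof}[Proof of Theorem~\ref{main}]
Grouping pairs of points by their distance along the loop, we have
\[
f[c]=4\pi\int_0^\pi\av{F(|c(t+s)-c(t)|,s)}\,ds .
\]
Fix $s\in(0,\pi)$. Let $u(t)$ and $v(t)$ be the integrands in
\eqref{eq:fenchel} and \eqref{eq:luko}, and let $u_0$ and $v_0$ be their
values for the circle. The point $(u_0,v_0)$ is interior to the domain
of $H(\cdot,\cdot,s)$, so there is a supporting plane
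\[
H(u,v,s)\ge H(u_0,v_0,s)+k_1(u-u_0)+k_2(v_0-v).
\]
The monotonicity assumptions give $k_1,k_2\ge0$ and $k_1+k_2>0$. If $c$
is not the circle, then $\av u>u_0$ by Theorem~\ref{fenchel} and
$\av v<v_0$ by \eqref{eq:luko}. So for every $s$ the average of $F$
strictly exceeds its value on the circle. Integrating in $s$ completes
the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
With $u=\sqrt{\log(y/x)}$ the integrand of \eqref{eq:E} is
$y^{-jp}(e^{ju^2}-1)^p$. The function
\[
\big(e^{ju^2}-1\big)^{1/2}=\Big(\sum_{k\ge1}\frac{j^k}{k!}\,(u^k)^2\Big)^{1/2}
\]
is the $\ell^2$ norm of a sequence of nonnegative convex increasing
functions of $u\ge0$. It is therefore convex and strictly increasing,
and so is its power $2p\ge1$. Thus Theorem~\ref{main} applies. The energy
of the circle is $4\pi\int_0^\pi(\lambda(s)^{-j}-s^{-j})^p\,ds$. This is
finite for $j<2+1/p$, and replacing $s$ by $2s$ gives the stated value.
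\end{proof}

\section{Small exponents and polygons}\label{sec:polygons}

For short arcs the integrand of $E_j^p$ is proportional to
$\kappa^{2p}$, so when $p<1/2$ it can pay to concentrate the curvature
at corners. Regular polygons, which were used in \cite{EHL} to test
mean chord inequalities, are therefore natural competitors.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $4\le j<2+1/p$ and $\delta:=1-(j-2)p$. Then
\begin{equation}\label{eq:delta}
p<\tfrac12,\qquad0<\delta\le1-2p,\qquad2-jp\ge2\delta .
\end{equation}
With $w=1-z(t,s/2)^2$ and $\Gamma(w):=((1-w)^{-j/2}-1)^p$ we have
\[
E_j^p[c]=4\pi\int_0^\pi s^{-jp}\av{\Gamma(w)}\,ds .
\]
Near $w=0$ the function $\Gamma$ is concave, with $\Gamma\sim(jw/2)^p$ and
$\Gamma'\sim p\,\Gamma/w$. On the circle $w=w_s\sim s^2/12$. Put
$M:=(j/24)^p$. We compare the circle with the regular polygon of side
$h=2\pi/N$ as $N\to\infty$, splitting the integral into three parts.

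For $s\le h$, a fraction $s/h$ of the arcs of the polygon contain a
vertex, and the rest are straight. If the vertex divides the arc in the
ratio $\xi:(1-\xi)$, then $w\le\xi(1-\xi)h^2$. Jensen's inequality gives
$\av{\Gamma(w)}\le(s/h)\Gamma(h^2/6)$. So the integral over $(0,h)$ for
the polygon, minus that for the circle, is at most
\[
Mh^\delta\Big(\frac{2^p}{2-jp}-\frac1\delta+o(1)\Big).
\]

Next let $h\le s\le s_0$, where $s_0$ is small and fixed. All values of
$w$ then lie in the interval where $\Gamma$ is concave. The polygon has
$|T_1|^2+|T_{-1}|^2=\zeta(h/2)^2\ge1-h^2/12$, so \eqref{eq:Delta} gives
$\av w\le w_s+h^2/12$. If $s_0$ is small enough, it follows that
\[
\av{\Gamma(w)}-\Gamma(w_s)\le\Gamma'(w_s)\,h^2/12\le1.1\,Mp\,s^{2p-2}h^2 .
\]
This range contributes at most $1.1\,Mp\,h^\delta/(2-\delta)$.

For $s\ge s_0$ we have $w=w_s+O(h)$ uniformly, and the contribution is
$O(h)=o(h^\delta)$. By \eqref{eq:delta},
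\[
\frac{2^p}{2-jp}-\frac1\delta+\frac{1.1\,p}{2-\delta}
\le\frac{2^{-1/2}-1}\delta+\frac{1.1\,p}{1+2p}<-0.29+0.275<0 .
\]
So for large $N$ the polygon has less energy than the circle.

Fix such an $N$, and mollify the tangent angle of the polygon at scale
$r\ll h$. The $N$-fold symmetry is preserved, so the result closes up to
a smooth convex loop. For $s\le h$ it satisfies
$\av{\Gamma(w)}=O\big((s+r)\min(1,s/r)^{2p}\big)$. Hence for
$r\le s_1\le h$ the arcs with $s\le s_1$ contribute $O(s_1^{2-jp})$ to its
energy, uniformly in $r$. For $s\ge s_1$ the integrands converge
uniformly as $r\to0$. The energies of the smooth loops thus tend to that
of the polygon, which proves the first assertion.

If $p<1/2$, then $j=4$ satisfies $j<2+1/p$. Together with
Corollary~\ref{cor:E}, this proves the second assertion.
\end{proof}

It follows that the square root in Theorems~\ref{main} and
\ref{fenchel} cannot be replaced by any smaller positive power $p$.
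Indeed, the integrand of $E_4^p$ is a convex increasing function of
$(\log(y/x))^p$, so the circle would then minimize $E_4^p$.

Our results decide whether the circle minimizes $E_j^p$ for all
admissible exponents outside one rectangle, where we have no complete
answer.

\begin{question}
For which pairs with $0<j<4$ and $0<p<1/2$ does the circle minimize
$E_j^p$?
\end{question}

\end{document}
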